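\documentclass[11pt, reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\pl}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\bn}{\bar\nabla}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title[Second variation of quasi-local energy]{A direct proof of the positivity of the second variation of quasi-local energy with a static reference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of the theorem of Chen, Wang, Wang, and Yau that a convex, infinitesimally rigid surface in a static slice minimizes its own quasi-local energy to second order. We expand the energy directly and obtain the sign from one divergence identity. The original proof uses the static vacuum equation, although the statement assumes only the null convergence condition. We need just one component of that equation, on the surface itself, and we show by an example that the statement is false without it.
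\end{abstract}
\maketitle

\section{Introduction}

The gravitational field has no local energy density, so the energy of a bounded region is sought as an integral over its boundary. The surface Hamiltonian \cite{BY,HH} provides such an integral once a reference has been chosen. Wang and Yau \cite{WY1,WY2} made this choice by embedding the boundary isometrically into the Minkowski spacetime. Their construction was extended to the de Sitter and anti-de Sitter references in \cite{CWY}, and to all static references by Chen, Wang, Wang, and Yau \cite{CWWY}. A basic test of such a definition is whether a surface that already lies in the reference minimizes its own energy to second order. For the Minkowski reference, Miao, Tam, and Xie \cite{MTX} computed the second variation and deduced its sign from Reilly's formula \cite{Reilly}. The static case is the main theorem of \cite{CWWY}, and it is the subject of this article.

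\begin{definition}
A static spacetime is a product $\R\times M$ with the metric $\check g=-V^2dt^2+g$. Here $(M,g)$ is a Riemannian $3$-manifold, possibly with boundary, and $V\in C^\infty(M)$ is positive in the interior and zero on $\pl M$. We identify $M$ with the static slice $t=0$.
\end{definition}

Let $\bn$, $\bar\Delta$ and $\Ric$ be the connection, the Laplacian and the Ricci curvature of $g$, and set
\[
Q=(\bar\Delta V)g-\bn^2V+V\Ric .
\]
If $e$ is a unit vector tangent to $M$, then $Q(e,e)=V\Ric_{\check g}(L,L)$ for the null vector $L=V^{-1}\pl_t+e$. Hence the \emph{null convergence condition} is the inequality $Q\ge0$; see \cite{WWZ}. The \emph{static equation} $Q=0$ holds in every vacuum static spacetime, with any cosmological constant.

Theorem 4.2 of \cite{CWWY} concerns a convex, infinitesimally rigid surface $\Sigma$ that bounds a domain in $M$. It asserts that, under the null convergence condition, the energy of $\Sigma$ has nonnegative second variation at the inclusion. The proof there first shows that an arbitrary surface in the reference is a critical point of its own energy, using formulas for the connection of the normal bundle. It then derives a general first variation formula, moves the family by spacetime isometries, and differentiates again. The sign comes from a Reilly-type formula for one-forms, modeled on the work of Qiu--Xia \cite{QX} and Li--Xia \cite{LX1}. A related inequality is due to Kwong and Miao \cite{KM}.

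One hypothesis is missing from that statement. The proof of \cite[Theorem 2.6]{CWWY}, on which it depends, ends with an appeal to the static equation. The two identities used there amount to $Q(\nu,\cdot)=0$, where $\nu$ is the normal of the surface, and they do not follow from $Q\ge0$. This cannot be repaired: \emph{with the null convergence condition alone, the statement is false}. We therefore prove it with the hypothesis its proof uses, in the weaker form $Q(\nu,\nu)=0$ on $\Sigma$ only. This includes all vacuum references. Nothing else is added, convexity is relaxed to mean convexity, and the domain may have a horizon.

The article is organized as follows. In \S2 we recall the energy and a variation formula for surfaces in $M$. In \S3 we prove the boundary inequality that supplies the sign (Theorem \ref{ineq}); the Reilly-type computation is replaced by the subtraction of two lines. In \S4 a Taylor expansion gives the second variation in any static spacetime (Proposition \ref{second}), and the main theorem follows (Theorem \ref{main}). These three sections are the whole proof. They use no result of \cite{CWWY}, and they need neither the variation of the normal bundle nor the first variation formula for the energy. The counterexample (Theorem \ref{example}) is in \S5 and is not used elsewhere.

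\section{Surfaces in a static slice and their energy}

In this section, we fix notation and write the energy in a form that is easy to expand.

\subsection{Geometry of surfaces in the static slice}
Let $\Sigma$ be a closed surface in the interior of $M$, with outward unit normal $\nu$, induced metric $\sigma$, second fundamental form $h=\langle\bn_{(\cdot)}\nu,\cdot\rangle$ and mean curvature $H=\tr h$. The symbols $\na$, $\Delta$ and $\dv$ refer to $\sigma$, while $\overline{\dv}$ refers to $g$. For a function $u$ defined near $\Sigma$, we have on $T\Sigma$
\begin{equation}\label{hess}
\bn^2u=\na^2u+\nu(u)h,\qquad \bn^2u(\nu,\cdot)=d(\nu(u))-h(\na u,\cdot).
\end{equation}
If $\Sigma$ moves with velocity $W=\beta\nu+P$, where $P$ is tangential, then
\begin{equation}\label{var}
\delta_W\sigma=2\beta h+\mathcal L_P\sigma,\qquad
\delta_WH=-\Delta\beta-\big(|h|^2+\Ric(\nu,\nu)\big)\beta+P(H).
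\end{equation}
Set
\[
\Pi=\nu(V)\sigma-Vh .
\]
The next lemma is the computation that closes the proof of \cite[Theorem 2.6]{CWWY}, with the term in $Q$ retained. Its Euclidean case goes back to \cite[\S6.1]{WY2}.

\begin{lem}\label{meancurv}
For every vector field $W$ along $\Sigma$,
\[
\int_\Sigma V\,\delta_WH=\int_\Sigma\Big[\frac12\langle\Pi,\delta_W\sigma\rangle-Q(\nu,W)\Big].
\]
\end{lem}

\begin{proof}
By \eqref{hess} and the Codazzi equation $\dv h=dH+\Ric(\nu,\cdot)$,
\begin{align*}
\langle\Pi,h\rangle&=H\nu(V)-V|h|^2=Q(\nu,\nu)-\Delta V-V\big(|h|^2+\Ric(\nu,\nu)\big),\\
\dv\Pi&=d(\nu(V))-h(\na V,\cdot)-V\dv h=-Q(\nu,\cdot)-V\,dH .
\end{align*}
Substitute these in $\frac12\int\langle\Pi,\delta_W\sigma\rangle=\int[\beta\langle\Pi,h\rangle-(\dv\Pi)(P)]$, use $\int\beta\Delta V=\int V\Delta\beta$, and compare with \eqref{var}.
\end{proof}

\subsection{The quasi-local energy}
Let $X=(\tau,\widehat X)$ be an isometric embedding of $(\Sigma,\sigma)$ into the interior of $\R\times M$ whose projection $\widehat X$ is an embedding into $M$. Denote by $\hat\sigma$, $d\widehat\Sigma$ and $\widehat H$ the metric, area form and mean curvature of $\widehat X$. With $V$ evaluated along $\widehat X$, put
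\[
A=V\sqrt{1+V^2|\na\tau|^2},\qquad B=\dv(V^2\na\tau).
\]
Since $X$ is isometric,
\begin{equation}\label{proj}
\hat\sigma=\sigma+V^2d\tau^2,\qquad V\,d\widehat\Sigma=A\,d\Sigma .
\end{equation}
The energy of \cite[\S2.2]{CWWY} is defined for a surface with spacelike mean curvature vector $\mathbf H$ by
\[
8\pi E=\int V\widehat H\,d\widehat\Sigma-\int\Big[\sqrt{A^2|\mathbf H|^2+B^2}-B\sinh^{-1}\frac{B}{A|\mathbf H|}-\alpha_{\mathbf H}(V^2\na\tau)\Big]d\Sigma ,
\]
where $\alpha_{\mathbf H}$ is the connection one-form of the normal frame determined by $\mathbf H$.

We take the data of $\Sigma\subset M$ itself and assume $H>0$. The slice is totally geodesic, so $|\mathbf H|=H$ and $\alpha_{\mathbf H}=0$. By \eqref{proj},
\begin{equation}\label{energy}
8\pi E=\int_\Sigma A\Big[\widehat H-H\,\Psi\Big(\frac{B}{AH}\Big)\Big]d\Sigma,
\end{equation}
where $\Psi(x)=\sqrt{1+x^2}-x\sinh^{-1}x=1-\frac12x^2+O(x^4)$.

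\section{A divergence identity for static manifolds}

In this section, we assume $H>0$ and prove the nonnegativity of
\[
I(f)=\int_\Sigma\Big[\frac{(\dv(V^2\na f))^2}{VH}+V^2\,\Pi(\na f,\na f)\Big],\qquad f\in C^\infty(\Sigma).
\]
This is \cite[Theorem 3.3]{CWWY}. As in \cite{MTX,CWWY}, we extend $f$ by solving a Dirichlet problem and complete a square on the boundary. The integrated form of the lemma below is a case of the Reilly-type formula of Li and Xia \cite{LX1}, applied to $Vu$. They later obtained their formula from a Bochner identity for an affine connection \cite{LX2}, and Fogagnolo and Pinamonti \cite{FP} gave a pointwise version. What differs here is the derivation. We work with the tensor
\[
k=V\bn^2u+dV\otimes du+du\otimes dV,
\]
which is the linearized second fundamental form of the graphs $t=su$ at $s=0$. The identity we need is just its Codazzi equation.

\begin{lem}\label{divergence}
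Suppose that $\overline{\dv}(V^2\bn u)=0$ in a region where $V>0$, and let $\xi=k(V^2\bn u,\cdot)$. Then
\begin{equation}\label{bulk}
\overline{\dv}\,\xi=V|k|^2+V^2Q(\bn u,\bn u).
\end{equation}
If $u$ is smooth up to $\Sigma$ and $u|_\Sigma=f$, then
\begin{equation}\label{flux}
\int_\Sigma\xi(\nu)\le I(f).
\end{equation}
\end{lem}

\begin{proof}
The symmetric part of $\bn(V^2\bn u)$ is $Vk$. In particular $\tr k=0$. Writing covariant derivatives of functions as indices, we have
\begin{align*}
\bn^ik_{ij}&=V\bn^iu_{ij}+2V^iu_{ij}+V_j\bar\Delta u+V_{ij}u^i+(\bar\Delta V)u_j,\\
0=\bn_j\tr k&=V(\bar\Delta u)_j+2V^iu_{ij}+V_j\bar\Delta u+2V_{ij}u^i .
\end{align*}
Subtracting and using the Ricci identity gives $\bn^ik_{ij}=Q_{ij}u^i$. This proves \eqref{bulk}.

On $\Sigma$, set $w=V\nu(u)$ and $b=\dv(V^2\na f)$. By \eqref{hess} and $\tr k=0$,
\[
k(\nu,\nu)=-\tr_\sigma k=-\frac bV-Hw,\qquad k(\nu,\cdot)|_{T\Sigma}=dw+\Pi(\na f,\cdot).
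\]
Since $V^2\bn u=Vw\,\nu+V^2\na f$ and $\int_\Sigma dw(V^2\na f)=-\int_\Sigma bw$, we get
\[
\int_\Sigma\xi(\nu)=\int_\Sigma\big[V^2\,\Pi(\na f,\na f)-2bw-VHw^2\big]=I(f)-\int_\Sigma\frac{(b+VHw)^2}{VH}.\qedhere
\]
\end{proof}

We say that $\Sigma$ \emph{bounds a domain} if there is a compact connected domain $\Omega\subset M$ with $\pl\Omega=\Sigma\cup N$, where $\nu$ points out of $\Omega$ and the horizon $N\subset\pl M$ may be empty.

\begin{theorem}\label{ineq}
If $Q\ge0$, $H>0$ and $\Sigma$ bounds a domain, then $I(f)\ge0$ for all $f\in C^\infty(\Sigma)$.
\end{theorem}

\begin{proof}
If $N$ is empty, solve $\overline{\dv}(V^2\bn u)=0$ in $\Omega$ with $u=f$ on $\Sigma$. By Lemma \ref{divergence},
\[
I(f)\ge\int_\Omega\overline{\dv}\,\xi\ge0.
\]

If $N$ is not empty, we cut it off logarithmically. Extend $f$ to $F\in C^\infty(\Omega)$ and let $c=\min_\Sigma V$. For a regular value $\epsilon\in(0,c)$ of $V$, solve the same equation in $\Omega_\epsilon=\Omega\cap\{V\ge\epsilon\}$ with $u=F$ on $\pl\Omega_\epsilon$. Below, $C$ denotes constants independent of $\epsilon$. The maximum principle gives $|v|\le C$ for $v=u-F$. Multiplying $\overline{\dv}(V^2\bn v)=-\overline{\dv}(V^2\bn F)$ by $v/V$ and integrating by parts, we find
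\[
\int_{\Omega_\epsilon}V|\bn v|^2=\int_{\Omega_\epsilon}\Big[v\big(V\bar\Delta F+2\langle\bn V,\bn F\rangle\big)-\frac12v^2\bar\Delta V\Big]\le C .
\]
Thus $\int_{\Omega_\epsilon}V|\bn u|^2\le C$. The Lipschitz function $\chi=\min\{1,\log(V/\epsilon)/\log(c/\epsilon)\}$ equals $1$ on $\Sigma$, vanishes on the rest of $\pl\Omega_\epsilon$, and satisfies $V|\bn\chi|\le C/\log(c/\epsilon)$. By Lemma \ref{divergence},
\begin{align*}
I(f)\ge\int_{\Omega_\epsilon}\overline{\dv}(\chi^2\xi)
&\ge\int_{\Omega_\epsilon}\big[\chi^2V|k|^2-2\chi V^2|k|\,|\bn u|\,|\bn\chi|\big]\\
&\ge-\int_{\Omega_\epsilon}V^3|\bn\chi|^2|\bn u|^2\ge-\frac{C}{\log^2(c/\epsilon)} .
\end{align*}
Let $\epsilon\to0$ through regular values.
\end{proof}

\section{The second variation and its sign}

In this section, $X(s)=(\tau(s),\widehat X(s))$ is a smooth family of isometric embeddings of $(\Sigma,\sigma)$ such that $X(0)$ is the inclusion $\Sigma\subset M$. We write $E(s)$ for its energy and set $f=\tau'(0)$.

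\begin{definition}
The surface $\Sigma$ is infinitesimally rigid if every solution $Z$ of $\delta_Z\sigma=0$ is the restriction of a Killing field of $(M,g)$.
\end{definition}

We first compute the second variation. No curvature condition is needed for this.

\begin{prop}\label{second}
Suppose that $H>0$ and that $\Sigma$ is infinitesimally rigid. Then $E(0)=E'(0)=0$, and there is a vector field $W$ along $\Sigma$ with $\delta_W\sigma=2V^2df^2$ such that
\begin{equation}\label{formula}
8\pi E''(0)=\int_\Sigma\Big[V\,\delta_WH+\frac{(\dv(V^2\na f))^2}{VH}\Big]=I(f)-\int_\Sigma Q(\nu,W).
\end{equation}
\end{prop}

\begin{proof}
Since $\tau=sf+O(s^2)$, equation \eqref{proj} gives
\[
\hat\sigma(s)=\sigma+s^2V^2df^2+O(s^3).
\]
By rigidity, $\widehat X'(0)$ is the restriction of a Killing field. Let $\phi_s$ be its local flow. The embeddings $\phi_{-s}\circ\widehat X(s)$ have metric $\hat\sigma(s)$, mean curvature $\widehat H(s)$, and zero velocity at $s=0$. If $W$ is their acceleration at $s=0$, it follows that
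\[
\delta_W\sigma=2V^2df^2,\qquad \widehat H(s)=H+\frac{s^2}2\,\delta_WH+O(s^3).
\]
Inserting this in \eqref{energy}, together with $A=V+O(s)$ and $B=s\dv(V^2\na f)+O(s^2)$, we obtain
\[
8\pi E(s)=\frac{s^2}2\int_\Sigma\Big[V\,\delta_WH+\frac{(\dv(V^2\na f))^2}{VH}\Big]+O(s^3).
\]
The second equality in \eqref{formula} is Lemma \ref{meancurv}.
\end{proof}

\begin{theorem}\label{main}
Let the reference spacetime satisfy the null convergence condition. Let $\Sigma$ be an infinitesimally rigid closed surface in the static slice that has positive mean curvature and bounds a domain. Assume that $Q(\nu,\nu)=0$ on $\Sigma$, as is the case whenever the static equation holds. Then
\[
\frac{d^2}{ds^2}\Big|_{s=0}E(s)\ge0
\]
for every smooth family $X(s)$ of isometric embeddings starting at the inclusion.
\end{theorem}

\begin{proof}
Since $Q\ge0$ and $Q(\nu,\nu)=0$, the Cauchy--Schwarz inequality gives $Q(\nu,\cdot)=0$ on $\Sigma$. Hence $8\pi E''(0)=I(f)$ by Proposition \ref{second}, and $I(f)\ge0$ by Theorem \ref{ineq}.
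\end{proof}

Rigidity was used only to know that $\widehat X'(0)$ is the restriction of a Killing field. The theorem therefore also holds on a non-rigid surface, for all families with this property. The flow $\phi_s$ is not required to preserve $V$.

\section{The null convergence condition alone is not sufficient}

In this section, we show that the assumption on $Q(\nu,\nu)$ cannot be deleted from Theorem \ref{main}. We use two classical facts about a smooth closed surface $\Sigma\subset\R^3$ of positive Gauss curvature.
\begin{enumerate}
\item[(a)] $\Sigma$ is infinitesimally rigid \cite[Chapter 12]{Spivak}.
\item[(b)] For every smooth symmetric two-tensor $\gamma$ there is a smooth family of embeddings $Y(r)$, defined for small $|r|$ and starting at the inclusion, with induced metrics $\sigma+r\gamma$. This is the openness part of the Weyl problem \cite{Nirenberg}, with the smooth dependence given by \cite[Part III, \S\S1.1 and 2.1]{Hamilton}.
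\end{enumerate}
By (b), every $\gamma$ equals $\delta_W\sigma$ for some $W$. By (a), the function $\dot H(\gamma)=\delta_WH$ depends only on $\gamma$, and it is linear in $\gamma$. The example exploits the fact that $\dot H(\gamma)$ need not vanish outside the support of $\gamma$.

\begin{theorem}\label{example}
There are a smooth function $V>0$ on Euclidean $\R^3$ with $Q\ge0$, a closed surface $\Sigma\subset\R^3$ of positive Gauss curvature, and a smooth family of isometric embeddings $X(s)$ starting at the inclusion, such that $E''(0)<0$.
\end{theorem}

Such a surface is convex, is infinitesimally rigid and bounds a domain. Thus it meets all the hypotheses printed in \cite[Theorem 4.2]{CWWY}.

\begin{proof}
\emph{Step 1: the surface.} Choose $\Sigma$ of positive Gauss curvature so that it agrees with the paraboloid $z=-\frac12x^2-y^2$ near the origin, which is then its highest point. On the paraboloid, the field
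\[
W_0=\Big(\frac23x^3,\,-\frac83y^3,\,x^2-2y^2\Big)
\]
satisfies
\[
\tfrac12\delta_{W_0}\sigma=2x^2dx^2-8y^2dy^2-(x\,dx+2y\,dy)(2x\,dx-4y\,dy)=0.
\]
At the origin, \eqref{var} gives $\delta_{W_0}H=-\Delta(x^2-2y^2)=2$. Fix $\kappa>0$ so small that the cap $D=\Sigma\cap\{z\ge-\kappa\}$ lies inside the paraboloidal part and $\delta_{W_0}H>0$ on $D$. Let $U=\Sigma\setminus D$. Take a smooth convex function $\varphi(z)$ that vanishes for $z\le-\kappa$ and is positive for $z>-\kappa$, and define
\[
\ell(\gamma)=\int_\Sigma\varphi\,\dot H(\gamma).
\]
Cutting off $W_0$ outside a neighborhood of $D$ produces a tensor $\gamma_0$ with compact support in $U$ and $\ell(\gamma_0)>0$. On the other hand, a normal variation supported in $U$ does not move $D$. Hence
\begin{equation}\label{kill}
\ell(\beta h)=0\qquad\text{for all }\beta\in C_c^\infty(U).
\end{equation}

\emph{Step 2: a function $f\in C_c^\infty(U)$ with $\ell(df^2)<0$.} The form $h$ is a Riemannian metric on the sphere $\Sigma$. By uniformization, there are coordinates $(v_1,v_2)$ on $U$ in which $h$ is a positive multiple of $dv_1^2+dv_2^2$. Every function in $C_c^\infty(U)$ is a difference of two squares of such functions. So $\gamma_0$ is a linear combination of tensors $a^2d\psi^2$, where $a\in C_c^\infty(U)$ and $\psi$ is one of $v_1$, $v_2$, $(v_1+v_2)/\sqrt2$. The functional $\ell$ is nonzero on one of these, and after rotating the coordinates we may assume $\ell(a^2dv_1^2)\ne0$. By \eqref{kill}, $\ell(a^2dv_2^2)=-\ell(a^2dv_1^2)$. Thus $\ell(a^2d\psi^2)<0$ for $\psi=v_1$ or $\psi=v_2$.

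We now use Nash's twist \cite{Nash}. The functions $f_1=\lambda^{-1}a\cos\lambda\psi$ and $f_2=\lambda^{-1}a\sin\lambda\psi$ satisfy
\[
df_1^2+df_2^2=a^2d\psi^2+\lambda^{-2}da^2 .
\]
For large $\lambda$ we have $\ell(df_1^2)+\ell(df_2^2)<0$, so one of the two will serve as $f$.

\emph{Step 3: the spacetime.} Let $V=\epsilon+\varphi(z)$ with $\epsilon>0$. Then $Q=\varphi''(z)(dx^2+dy^2)\ge0$. Take $Y(r)$ from (b) with $\gamma=df^2$, and set
\[
X(s)=\big(sf/\epsilon,\ Y(s^2)\big).
\]
Since $V=\epsilon$ near the support of $f$ in $\R^3$, the metric induced by $X(s)$ for small $s$ is $-s^2df^2+(\sigma+s^2df^2)=\sigma$. Apply Proposition \ref{second}, with $\tau'(0)=f/\epsilon$ and $\delta_W\sigma=2df^2$. The first equality in \eqref{formula} gives
\[
8\pi E''(0)=2\ell(df^2)+\epsilon\int_\Sigma\Big[2\dot H(df^2)+\frac{(\Delta f)^2}{H}\Big].
\]
Neither $\ell(df^2)$ nor the last integral depends on $\epsilon$. Therefore $E''(0)<0$ when $\epsilon$ is small.
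\end{proof}

\begin{thebibliography}{99}

\bibitem{BY} J. D. Brown and J. W. York, \textit{Quasilocal energy and conserved charges derived from the gravitational action}, Phys. Rev. D 47 (1993), 1407--1419.

\bibitem{CWWY} P.-N. Chen, M.-T. Wang, Y.-K. Wang, and S.-T. Yau, \textit{Quasi-local energy with respect to a static spacetime}, arXiv:1604.02983. Statements and numbering refer to the arXiv text.

\bibitem{CWY} P.-N. Chen, M.-T. Wang, and S.-T. Yau, \textit{Quasi-local energy with respect to de Sitter/anti-de Sitter reference}, Comm. Anal. Geom. 28 (2020), 1489--1531.

\bibitem{FP} M. Fogagnolo and A. Pinamonti, \textit{New integral estimates in substatic Riemannian manifolds and the Alexandrov Theorem}, arXiv:2105.04672.

\bibitem{Hamilton} R. S. Hamilton, \textit{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. (N.S.) 7 (1982), 65--222.

\bibitem{HH} S. W. Hawking and G. T. Horowitz, \textit{The gravitational Hamiltonian, action, entropy and surface terms}, Classical Quantum Gravity 13 (1996), 1487--1498.

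\bibitem{KM} K.-K. Kwong and P. Miao, \textit{A functional inequality on the boundary of static manifolds}, arXiv:1602.00194.

\bibitem{LX1} J. Li and C. Xia, \textit{An integral formula and its applications on sub-static manifolds}, J. Differential Geom. 113 (2019), 493--518; arXiv:1603.02201.

\bibitem{LX2} J. Li and C. Xia, \textit{An integral formula for affine connections}, J. Geom. Anal. 27 (2017), 2539--2556; arXiv:1609.01008.

\bibitem{MTX} P. Miao, L.-F. Tam, and N. Xie, \textit{Critical points of Wang-Yau quasi-local energy}, Ann. Henri Poincar\'e 12 (2011), 987--1017; arXiv:1003.5048.

\bibitem{Nash} J. Nash, \textit{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.

\bibitem{Nirenberg} L. Nirenberg, \textit{The Weyl and Minkowski problems in differential geometry in the large}, Comm. Pure Appl. Math. 6 (1953), 337--394.

\bibitem{QX} G. Qiu and C. Xia, \textit{A generalization of Reilly's formula and its applications to a new Heintze-Karcher type inequality}, Int. Math. Res. Not. (2015), no. 17, 7608--7619.

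\bibitem{Reilly} R. C. Reilly, \textit{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. 26 (1977), 459--472.

\bibitem{Spivak} M. Spivak, \textit{A comprehensive introduction to differential geometry}, Vol. V, Publish or Perish, 1979.

\bibitem{WWZ} M.-T. Wang, Y.-K. Wang, and X. Zhang, \textit{Minkowski formulae and Alexandrov theorems in spacetime}, J. Differential Geom. 105 (2017), 249--290.

\bibitem{WY1} M.-T. Wang and S.-T. Yau, \textit{Quasilocal mass in general relativity}, Phys. Rev. Lett. 102 (2009), 021101.

\bibitem{WY2} M.-T. Wang and S.-T. Yau, \textit{Isometric embeddings into the Minkowski space and new quasi-local mass}, Comm. Math. Phys. 288 (2009), 919--942.

\end{thebibliography}

\end{document}
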